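\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm,fullpage}
\usepackage[colorlinks,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\F}{\mathbb{F}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\cZ}{\mathcal{Z}}
\newcommand{\eps}{\varepsilon}
\newcommand{\ex}{\mathsf{e}}
\DeclareMathOperator*{\E}{\mathbf{E}}
\DeclareMathOperator*{\Prob}{\mathbf{Pr}}
\DeclareMathOperator{\Hom}{Hom}

\title{A short proof that locally characterized\\ affine-invariant properties are testable}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
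\maketitle

\begin{abstract}
Fix a prime $p$ and write $\F=\F_p$. Bhattacharyya, Fischer, Hatami, Hatami and Lovett proved that a property of functions on $\F^n$ is testable with one-sided error if it is defined by forbidding induced affine constraints of bounded complexity. In particular, locally characterized affine-invariant properties have proximity-oblivious testers. We give a short proof of their theorem that needs no bound on the complexity.

The only deep result we quote is the inverse theorem for the Gowers norms. We do not use the rank, regularity or equidistribution theory of non-classical polynomials, nor any strong decomposition theorem. In their place we prove one regularity theorem for ordinary polynomials with several vector arguments, by a direct induction on the degree. It also gives short proofs of the local characterization of degree-structural properties and of the theorem of Tidor and Zhao on linear-invariant properties.
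\end{abstract}

\section{Introduction}

A property tester reads a few values of a large function. It must tell functions that have a given property from functions that are far from having it. The model example is the linearity test of Blum, Luby and Rubinfeld \cite{BLR}. Kaufman and Sudan \cite{KS} asked to what extent such tests are explained by invariance under linear or affine changes of variables. Bhattacharyya, Fischer, Hatami, Hatami and Lovett \cite{BFHHL} showed that affine invariance and a local characterization together always suffice. The purpose of this paper is to give a simpler proof of their result.

We fix a prime field $\F=\F_p$ and a set of colors $[R]=\{1,\dots,R\}$.

\subsection{Testability and Local Characterizations}

A function $f:\F^n\to[R]$ is \emph{$\eps$-far} from a property $\cP$ if it differs on more than $\eps p^n$ points from every function on $\F^n$ that satisfies $\cP$.

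\begin{definition}[Testability]
The property $\cP$ is \emph{testable} if for each $\eps>0$ there are $q(\eps)$, $\delta(\eps)>0$ and a randomized algorithm making at most $q(\eps)$ queries that never rejects a function in $\cP$, and rejects each $\eps$-far function with probability at least $\delta(\eps)$. The tester is \emph{proximity-oblivious} if it does not depend on $\eps$.
\end{definition}

We call $\cP$ \emph{affine-invariant} if it is preserved by composition with every affine map $\F^n\to\F^n$. We call it \emph{$q$-locally characterized} if, for each $n$, its members on $\F^n$ are the functions that obey some list of conditions $(f(x_1),\dots,f(x_q))\neq\sigma$, where $x_1,\dots,x_q\in\F^n$ and $\sigma\in[R]^q$.

\begin{theorem}[\cite{BFHHL}]\label{thm:local}
An affine-invariant property with a $q$-local characterization has a proximity-oblivious tester that makes $q$ queries.
\end{theorem}

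\subsection{Formal Version of the Main Result}

An \emph{affine form} in $\ell$ variables is a vector $L=(1,w_2,\dots,w_\ell)\in\F^\ell$. It acts on tuples of vectors by $L(x)=x_1+w_2x_2+\dots+w_\ell x_\ell$. An \emph{induced affine constraint} of size $m$ is a pair $(A,\sigma)$, where $A=(L_1,\dots,L_m)$ is a list of affine forms in $\ell$ variables and $\sigma\in[R]^m$. A function $f$ \emph{induces} it at $x\in(\F^n)^\ell$ if $f(L_t(x))=\sigma_t$ for all $t$. The fraction of such $x$ is the \emph{density} of the constraint in $f$. Given a collection $\cA$ of constraints, $f$ is \emph{$\cA$-free} if it induces none of them anywhere.

\begin{theorem}[Main theorem]\label{thm:main}
Let $\cA$ be a finite or infinite collection of induced affine constraints. For every $\eps>0$ there are a finite $\cA_\eps\subseteq\cA$ and a $\delta>0$ such that, for every $n$ and every $f:\F^n\to[R]$ that is $\eps$-far from $\cA$-free, some member of $\cA_\eps$ has density at least $\delta$ in $f$.

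Consequently, $\cA$-freeness is testable. If $\cA$ is finite, there is a proximity-oblivious tester whose number of queries is the largest size of a member of $\cA$.
\end{theorem}

The main theorem of \cite{BFHHL}, and the counting statement from which it is deduced there, are the case in which the constraints have bounded Cauchy--Schwarz complexity.

\subsection{Degree-structural and Linear-invariant Properties}

The same tools give two more known results. Neither is needed for Theorem~\ref{thm:main}.

\begin{theorem}[\cite{BFHHL,BDR}]\label{thm:degree}
Let $\cP$ be a property of functions $\F^n\to\F$ that is preserved by composition with all affine maps $\F^m\to\F^n$, for all $m$ and $n$. Suppose that its members have degree at most $d$. Then there is a $K$ such that $F:\F^n\to\F$ is in $\cP$ whenever $F\circ a\in\cP$ for all affine maps $a:\F^K\to\F^n$.
\end{theorem}

This covers the \emph{degree-structural} properties of \cite{BFHHL}. They ask that $F=\Gamma(P_1,\dots,P_c)$ with $\deg P_t\le d_t$, for some $(\Gamma,d_1,\dots,d_c)$ in a fixed finite list.

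\begin{theorem}[\cite{TiZ}]\label{thm:linear}
Let $\cP$ be a property of $[R]$-valued functions on finite $\F$-vector spaces that is preserved by composition with injective linear maps. For every $\eps>0$ there is a $k$ with the following property. If $n\ge k$ and $f:\F^n\to[R]$ is $\eps$-far from $\cP$, then $f$ fails $\cP$ on at least a $1/k$ fraction of the $k$-dimensional subspaces.
\end{theorem}

\subsection{Overview of the Proof}

Suppose that Theorem~\ref{thm:main} fails. Then there are functions $f_i:V_i\to[R]$, all far from $\cA$-free, whose ultralimit $f:V\to[R]$ has density zero for every constraint in $\cA$. We repair one of the $f_i$ by mapping the whole finite space $V_i$ into $V$ and reading off colors there.

By the inverse theorem, the densities in $f$ are determined by its conditional distribution given all the polynomials on $V$. For a point $y\in V$, let $S(y)$ be the set of colors that have positive conditional probability at $y$. We look for an affine map $a:V_i\to V$ such that $f_i(x)\in S(a(x))$ for nearly all $x$, and then recolor the few remaining points.

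Finitely many polynomials nearly determine $S$. So we choose $a$ at random among the maps that pull these polynomials back to their counterparts on $V_i$. For this to work, such maps must have positive measure, and each point $a(x)$ must be uniformly distributed on its level set. We take these two requirements as the \emph{definition} of a regular family of polynomials.

The key step is that every finite family extends to a regular one. Consider all linear combinations of values of the polynomials at points of a random subspace. Each combination is either unbiased or a function of polynomials of lower degree, which may have several vector arguments. We add those polynomials to the family and continue with the next degree. A monomial of degree $d$ involves at most $d$ of the vector arguments, so finitely many additions deal with subspaces of all dimensions at once. We never have to describe the dependencies among the polynomials or eliminate them. This is why small characteristic causes no trouble.

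\subsection{Comparison with Previous Work}

The proof in \cite{BFHHL}, which extends \cite{BGS,BFL}, uses the following in addition to the inverse theorem:
\begin{itemize}
\item the theorem of Tao and Ziegler \cite{TZ} relating rank to Gowers norms for non-classical polynomials;
\item a regularity lemma for such polynomials, built on another one from \cite{TZ};
\item a near-orthogonality theorem for their compositions with affine forms;
\item the chain of decomposition theorems in \cite{BFL} that ends with subatom selection;
\item a compactness function for infinite collections, and a final analysis of three error terms.
\end{itemize}
Tidor and Zhao \cite{TiZ} removed the hypotheses of bounded complexity and translation invariance. They follow the same plan, with a stronger regularity lemma and a Ramsey-theoretic patching step. We use none of these ingredients. We quote only the inverse theorem, the standard Cauchy--Schwarz bound for linear forms, and basic measure theory. As in \cite{BFHHL,TiZ}, we obtain no explicit bound on $\delta$.

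Several ideas are borrowed. Elek and Szegedy \cite{ES} proved removal lemmas with ultraproducts and density points. Ultraproducts are used in higher-order Fourier analysis in \cite{TZ,Sz}, and for testing problems in \cite{Yo}. Repairing a finite object by sampling from a limit goes back to Lov\'asz and Szegedy \cite{LS} and to Austin and Tao \cite{AT}. Lemma~\ref{lem:bias} is the theorem of Green and Tao \cite{GT09} and Kaufman and Lovett \cite{KL} that bias implies low rank. We reprove it inside our induction, following their outline and starting from an observation of Bogdanov and Viola \cite{BV}. The passage to colorings of lines in Section~\ref{sec:linear} is taken from \cite{TiZ}.

The closest precursor of our regularization is the strong regularity of \cite{KL}, which also examines linear combinations of values at many points. Our condition (R2) is akin to the universality theorem of Kazhdan and Ziegler \cite{KZ}. It is also closely related to the restriction theorem of Blatter, Draisma and Rupniewski \cite{BDR}, whose proof likewise treats all linear substitutions together. As far as we know, Theorem~\ref{thm:reg}, its proof, and its use in Section~\ref{sec:testing} are new.

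\subsection{Organization}

Section~\ref{sec:prep} collects standard facts. Section~\ref{sec:reg} proves the regularity theorem, and Section~\ref{sec:degree} deduces Theorem~\ref{thm:degree} from it. Section~\ref{sec:testing} proves Theorems~\ref{thm:main}, \ref{thm:local} and~\ref{thm:linear}.

\section{Preparation}\label{sec:prep}

\subsection{Notation and Limits}

For $a\in\F$ put $\ex(a)=\exp(2\pi\sqrt{-1}\,a/p)$. The letter $U$ always denotes a finite $\F$-vector space.

Fix a non-principal ultrafilter on the positive integers. A statement holds for \emph{most} $i$ if the set of $i$ for which it holds is in the ultrafilter. Limits in $i$ are taken along the ultrafilter.

Let $X$ be the ultraproduct of nonempty finite sets $X_i$. Functions $h_i$ on $X_i$ with values in a fixed finite set, or in a fixed bounded subset of $\C$, define a \emph{limit function} $h(x)=\lim_i h_i(x_i)$ on $X$. An identity between finite-valued limit functions holds everywhere on $X$ if and only if it holds everywhere on $X_i$ for most $i$.

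The set $X$ carries the Loeb probability measure, which we call uniform. We use three standard facts about it (see \cite{Lo} and \cite[Section 2]{ES}).
\begin{enumerate}
\item[(L1)] Limit functions are measurable, and $\E h=\lim_i\E h_i$.
\item[(L2)] Each measurable $h:X\to[-1,1]$ agrees almost everywhere with a limit of functions $h_i:X_i\to[-1,1]$.
\item[(L3)] For a limit function on the ultraproduct $X\times Y$ of the sets $X_i\times Y_i$, we have $\E h=\E_x\E_y h(x,y)$.
\end{enumerate}
In particular, a limit of maps that preserve the uniform measures preserves the uniform measure.

A \emph{limit space} is an ultraproduct $V$ of finite $\F$-vector spaces $V_i$. Then $V^k$ and $\Hom(U,V)$ are limit spaces too. We identify $\Hom(\F^k,V)$ with $V^k$. If $\phi\in\Hom(U,V)$ is uniform and $u\ne0$, then $\phi u$ is uniform in $V$.

\subsection{Polynomials}

A \emph{polynomial of degree at most $d$} on a limit space $V$ is a limit $P$ of ordinary polynomials $P_i:V_i\to\F$ of degree at most $d$. We always fix such a sequence $P_i$. Any $\F$-valued function of finitely many polynomials is again a polynomial, of some degree.

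The derivative $D_zP(x)=P(x+z)-P(x)$ has lower degree than $P$, unless $P$ is constant. Hence a polynomial of degree at most $d$ satisfies
\begin{equation}\label{eq:cube}
P(x)=\sum_{\emptyset\ne I\subseteq[d+1]}(-1)^{|I|+1}P(x+y_I),\qquad y_I=\sum_{t\in I}y_t,
\end{equation}
for all $x,y_1,\dots,y_{d+1}$. On a finite space, this identity characterizes the functions of degree at most $d$.

\begin{lemma}\label{lem:zero}
A polynomial that vanishes almost everywhere vanishes everywhere.
\end{lemma}

\begin{proof}
Fix $x$ and choose $y_1,\dots,y_{d+1}$ at random. Each point $x+y_I$ in \eqref{eq:cube} is uniform, so the right side is almost surely zero.
\end{proof}

\subsection{Inverse Theorem}

For $h:\F^n\to[-1,1]$, the Gowers norm is defined by
$\|h\|_{U^s}^{2^s}=\E_{x,y_1,\dots,y_s}\prod_{I\subseteq[s]}h(x+y_I)$.
Let $|a|\in\{0,\dots,p-1\}$ denote the representative of $a\in\F$. We state the inverse theorem of Tao and Ziegler with their explicit formula for a non-classical polynomial substituted in and its constant term dropped.

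\begin{theorem}[{\cite[Theorem 1.11 and Lemma 1.7(iii)]{TZ}}]\label{thm:inverse}
For $d\ge1$ and $\delta>0$ there is an $\eta>0$ with the following property. If $h:\F^n\to[-1,1]$ has $\|h\|_{U^{d+1}}\ge\delta$, then there is a polynomial $W$ of degree at most $d$ with nonnegative integer coefficients such that
\[
\Bigl|\E_x h(x)\exp\bigl(-2\pi\sqrt{-1}\,W(|x_1|,\dots,|x_n|)/p^d\bigr)\Bigr|\ge\eta.
\]
\end{theorem}

We do not care about the exact degree, so we can return to ordinary polynomials at once.

\begin{corollary}\label{cor:inverse}
Under the same hypothesis, $|\E_x h(x)\ex(P(x))|\ge\eta p^{-d}$ for some polynomial $P:\F^n\to\F$ of degree at most $dp^d$.
\end{corollary}

\begin{proof}
The phase in Theorem~\ref{thm:inverse} depends only on the last $d$ digits of $W$ in base $p$. By Lucas' theorem, these digits are $\binom{W}{p^j}\bmod p$ for $0\le j<d$. The polynomial $\binom{W(X)}{p^j}$ is integer-valued of degree at most $dp^j$. It is therefore an integer combination of products $\prod_s\binom{X_s}{a_s}$ with $\sum_s a_s\le dp^j$. On $\{0,\dots,p-1\}$, the function $\binom{X}{a}$ is zero if $a\ge p$, and reduces modulo $p$ to a polynomial of degree $a$ if $a<p$. So each digit is a polynomial on $\F^n$ of degree at most $dp^d$.

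Now expand the phase in a Fourier series in the $d$ digits. There are $p^d$ terms, with coefficients of modulus at most $1$, and one of them gives $P$.
\end{proof}

Call $u_1,\dots,u_m\in U$ \emph{non-proportional} if they are nonzero and no two are multiples of each other. For such vectors and $h_1,\dots,h_m:\F^n\to[-1,1]$, repeated use of Cauchy--Schwarz \cite{GT10,GW} gives
\begin{equation}\label{eq:cs}
\Bigl|\E_{\phi\in\Hom(U,\F^n)}\prod_t h_t(\phi u_t)\Bigr|\le\min_t\|h_t\|_{U^{m+1}}.
\end{equation}
Let $\cZ$ be the $\sigma$-algebra on a limit space $V$ generated by the polynomials of all degrees.

\begin{lemma}[Counting]\label{lem:count}
If $u_1,\dots,u_m\in U$ are non-proportional and $h_1,\dots,h_m:V\to[0,1]$ are measurable, then
\[
\E_{\phi\in\Hom(U,V)}\prod_t h_t(\phi u_t)=\E_{\phi\in\Hom(U,V)}\prod_t\E[h_t\mid\cZ](\phi u_t).
\]
\end{lemma}

\begin{proof}
We replace one function at a time. It is then enough to show that the left side is zero when the $h_t$ take values in $[-1,1]$ and $\E[h_1\mid\cZ]=0$. By (L2), we may assume that each $h_t$ is a limit of functions $h_{t,i}$. If the left side is not zero, then \eqref{eq:cs} gives a $\delta>0$ with $\|h_{1,i}\|_{U^{m+1}}\ge\delta$ for most $i$. The polynomials from Corollary~\ref{cor:inverse} have a limit $P$ with $\E h_1\ex(P)\ne0$. This contradicts $\E[h_1\mid\cZ]=0$.
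\end{proof}

\subsection{Polynomial Factors}

Our factors differ from the usual ones in that a polynomial may take several vectors as arguments.

\begin{definition}[Factors and patterns]
A \emph{factor} $\cB$ of degree at most $d$ on $V$ is a finite set of polynomials $Q:V^{r}\to\F$ of degree at most $d$, where $r=r(Q)\ge1$. The \emph{pattern} of a map $\phi\in\Hom(U,V)$ is the finite list
\[
\cB[\phi]=\bigl(Q(\phi u_1,\dots,\phi u_r)\bigr)_{Q\in\cB,\ u_1,\dots,u_r\in U}.
\]
For $\psi\in\Hom(U,V_i)$, the pattern $\cB_i[\psi]$ is defined in the same way from the polynomials $Q_i$.
\end{definition}

Since $V^k=\Hom(\F^k,V)$, points and tuples of points have patterns too. The nonempty level sets of $x\mapsto\cB[x]$ on $V$ are the \emph{atoms} of $\cB$.

We use two simple facts. First, for any linear map $\beta$ into $U$, the entries of $\cB[\phi\beta]$ occur among those of $\cB[\phi]$, in positions that depend only on $\beta$. In particular, $\cB[\phi]$ determines $\cB[\phi u]$. Second, the indicator of the event $\cB[\phi]=w$ is a polynomial on $\Hom(U,V)$. So Lemma~\ref{lem:zero} shows that \emph{every pattern that occurs has positive probability}.

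\section{Equidistribution of Regular Factors}\label{sec:reg}

\begin{definition}[Regularity]
A factor $\cB$ on $V$ is \emph{regular} if it satisfies the following two conditions.
\begin{enumerate}
\item[(R1)] For every $k\ge1$ and every complex-valued function $\Theta$ of patterns, the average $\E_{y\in V^{k-1}}\Theta(\cB[x,y])$ agrees for almost all $x\in V$ with a function of $\cB[x]$.
\item[(R2)] For most $i$ the following holds: for every $U$ and every $\psi\in\Hom(U,V_i)$,
\[
\Prob_{\phi\in\Hom(U,V)}\bigl[\cB[\phi]=\cB_i[\psi]\bigr]>0.
\]
\end{enumerate}
\end{definition}

The set of indices in (R2) does not depend on $U$, so we may take $U$ to be as large as $V_i$ itself. Condition (R1) will be used in the following form.

\begin{lemma}[Equidistribution]\label{lem:equi}
Let $\cB$ be regular, let $\phi_0\in\Hom(U,V)$, and let $u\in U$ be nonzero. If $\phi$ is uniform conditioned on $\cB[\phi]=\cB[\phi_0]$, then $\phi u$ is uniform on the atom containing $\phi_0u$.
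\end{lemma}

\begin{proof}
Extend $u$ to a basis and write $\phi=(x,y)$ with $x=\phi u$. The conditional distribution of $x$ has density proportional to $\Prob_y[\cB[x,y]=\cB[\phi_0]]$. This function is zero outside the atom. By (R1), it is constant almost everywhere on the atom.
\end{proof}

\begin{theorem}[Regularity Theorem]\label{thm:reg}
On any limit space, every factor of degree at most $d$ is contained in a regular factor of degree at most $d$.
\end{theorem}

We argue by induction on $d$. A factor of degree $0$ consists of constants and is already regular. For the rest of this section, let $d\ge1$ and assume the theorem for $d-1$ on all limit spaces.

Say that a function on a limit space has \emph{low rank} if it is a function of finitely many polynomials of degree at most $d-1$. Sums, products and linear substitutions preserve low rank.

\begin{lemma}[Bias implies low rank]\label{lem:bias}
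Let $P$ be a polynomial of degree at most $d$ on a limit space. If $P$ does not have low rank, then $\E\ex(P)H=0$ for every complex-valued function $H$ of low rank.
\end{lemma}

\begin{proof}
By Fourier expansion, $H$ is a linear combination of functions $\ex(P')$ with $\deg P'\le d-1$. No $P+P'$ has low rank, so it is enough to treat $H=1$. We assume that $b=\E\ex(P)\ne0$ and show that $P$ has low rank.

For every $x$ we have $\E_z\ex(D_zP(x))=b\,\ex(-P(x))$. The $p$ numbers $b\,\ex(-a)$ are more than $2|b|/p$ apart. Given $z_1,\dots,z_m$, let $\tilde P(x)$ be the $a\in\F$ for which $b\,\ex(-a)$ is nearest to $\frac1m\sum_t\ex(D_{z_t}P(x))$, with a fixed rule for ties. For random $z_1,\dots,z_m$, Chebyshev's inequality shows that $\tilde P(x)\ne P(x)$ with probability at most $p^2/(m|b|^2)$. So we can fix $m$ and $z_1,\dots,z_m$ such that $\tilde P=P$ outside a set of measure at most $2^{-d-2}$.

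By induction, the derivatives $D_{z_t}P$ lie in a regular factor $\cL$ of degree at most $d-1$. The sum
\[
T(x,y)=\sum_{\emptyset\ne I\subseteq[d+1]}(-1)^{|I|+1}\tilde P(x+y_I)
\]
is a function of $\cL[x,y_1,\dots,y_{d+1}]$. For every $x$, identity \eqref{eq:cube} and a union bound give $\Prob_y[T(x,y)=P(x)]>1/2$. So the distribution of $T(x,\cdot)$ determines $P(x)$. By (R1), this distribution is almost everywhere a function of $\cL[x]$. Hence $P(x)=\Gamma(\cL[x])$ almost everywhere, for some $\Gamma$. By Lemma~\ref{lem:zero}, the equality holds everywhere.
\end{proof}

Now let $\cQ$ be a factor of degree at most $d$ on $V$. Let $\Lambda(U)$ be the finite $\F$-vector space with one coordinate for each entry of a $\cQ$-pattern on $U$. Each $\lambda\in\Lambda(U)$ gives a polynomial $\phi\mapsto\lambda\cdot\cQ[\phi]$ of degree at most $d$ on $\Hom(U,V)$. Let $N(U)$ be the subspace of those $\lambda$ for which this polynomial has low rank.

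The next lemma says that a single factor of lower degree accounts for all of these relations, both in $V$ and in $V_i$.

\begin{lemma}\label{lem:relations}
There are a regular factor $\cL$ of degree at most $d-1$ and a set $G$ containing most $i$ with the following property. For every $U$ and every $\lambda\in N(U)$, there is a function $\Gamma_\lambda$ such that
\begin{equation}\label{eq:relations}
\lambda\cdot\cQ[\phi]=\Gamma_\lambda(\cL[\phi])\qquad\text{and}\qquad\lambda\cdot\cQ_i[\psi]=\Gamma_\lambda(\cL_i[\psi])
\end{equation}
for all $\phi\in\Hom(U,V)$, all $i\in G$ and all $\psi\in\Hom(U,V_i)$.
\end{lemma}

\begin{proof}
First take $U=\F^d$. For each of the finitely many $\lambda\in N(\F^d)$, choose finitely many polynomials of degree at most $d-1$ on $V^d$ that determine $\lambda\cdot\cQ[\phi]$. By induction, they all lie in a regular factor $\cL$ of degree at most $d-1$. This gives the first identity in \eqref{eq:relations}. There are only finitely many such identities, so for most $i$ they all hold over $V_i$. Let $G$ be the set of these $i$.

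Now take $U=\F^k$ and $\lambda\in N(\F^k)$. For $I\subseteq[k]$, let $\pi_I:\F^k\to\F^k$ be the coordinate projection. Every polynomial $P$ of degree at most $d$ on $V_i^k$, and hence on $V^k$, satisfies
\begin{equation}\label{eq:interp}
P(\phi)=\sum_{J\subseteq[k],\ |J|\le d}\ \sum_{I\subseteq J}(-1)^{|J\setminus I|}P(\phi\pi_I).
\end{equation}
Indeed, the inner sum collects the monomials that involve exactly the vector arguments indexed by $J$, and no monomial involves more than $d$ arguments.

For $|I|\le d$, write $\pi_I=\beta_I\alpha_I$ with linear maps $\alpha_I:\F^k\to\F^d$ and $\beta_I:\F^d\to\F^k$. Collecting coefficients gives a $\lambda_I\in\Lambda(\F^d)$ such that $\lambda\cdot\cQ[\chi\alpha_I]=\lambda_I\cdot\cQ[\chi]$ for all $\chi\in\Hom(\F^d,V)$. The same formula holds over every $V_i$. Substitution preserves low rank, so $\lambda_I\in N(\F^d)$. Now \eqref{eq:interp} gives
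\[
\lambda\cdot\cQ[\phi]=\sum_{|J|\le d}\ \sum_{I\subseteq J}(-1)^{|J\setminus I|}\,\Gamma_{\lambda_I}(\cL[\phi\beta_I]),
\]
and the same formula holds over $V_i$ for $i\in G$. The right side is a function of $\cL[\phi]$, which we take as $\Gamma_\lambda$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:reg}]
With $\cL$ as in Lemma~\ref{lem:relations}, we show that $\cB=\cQ\cup\cL$ is regular.

\paragraph{Condition (R1).}
By Fourier expansion in the entries of $\cQ[x,y]$, we may assume that
\[
\Theta(\cB[x,y])=\ex(\lambda\cdot\cQ[x,y])\,H(\cL[x,y])
\]
for some $\lambda\in\Lambda(\F^k)$ and some function $H$. The term $\lambda\cdot\cQ[x,0]$ is a function of $\cB[x]$. So it is enough to consider
\[
M(x)=\E_y\ex(P(x,y))\,H(\cL[x,y]),\qquad\text{where}\quad P(x,y)=\lambda\cdot\cQ[x,y]-\lambda\cdot\cQ[x,0].
\]
Note that $P(x,y)=\lambda'\cdot\cQ[x,y]$ for some $\lambda'\in\Lambda(\F^k)$, and that $P(x,0)=0$.

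If $P$ has low rank, then it is a function of $\cL[x,y]$ by Lemma~\ref{lem:relations}. Condition (R1) for $\cL$ then shows that $M(x)$ is almost everywhere a function of $\cL[x]$.

If $P$ does not have low rank, then neither does $P(x,y)-P(x,y')$, because setting $y'=0$ recovers $P$. Lemma~\ref{lem:bias} gives
\[
\E_x|M(x)|^2=\E_{x,y,y'}\ex\bigl(P(x,y)-P(x,y')\bigr)\,H(\cL[x,y])\,\overline{H(\cL[x,y'])}=0.
\]
So $M=0$ almost everywhere.

\paragraph{Condition (R2).}
Most indices $i$ both lie in $G$ and satisfy (R2) for $\cL$. Take such an $i$, and let $\psi\in\Hom(U,V_i)$. The event $\Omega=\{\phi:\cL[\phi]=\cL_i[\psi]\}$ has positive probability, and its indicator has low rank. By orthogonality of characters,
\[
\Prob_\phi\bigl[\cB[\phi]=\cB_i[\psi]\bigr]=\E_{\lambda\in\Lambda(U)}\ \E_\phi\,1_\Omega(\phi)\,\ex\bigl(\lambda\cdot\cQ[\phi]-\lambda\cdot\cQ_i[\psi]\bigr).
\]
For $\lambda\notin N(U)$, the inner average is zero by Lemma~\ref{lem:bias}. For $\lambda\in N(U)$, the exponent vanishes on $\Omega$ by \eqref{eq:relations}. The probability is therefore $\Prob[\Omega]\cdot|N(U)|/|\Lambda(U)|$, which is positive.
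\end{proof}

\section{Degree-structural Properties}\label{sec:degree}

\begin{proof}[Proof of Theorem~\ref{thm:degree}]
Suppose that no $K$ works. Then for each $i$ there is a function $F_i:V_i\to\F$ outside $\cP$ such that $F_i\circ a\in\cP$ for all affine maps $a:\F^i\to V_i$. For $i\ge d+1$, this forces $F_i$ to satisfy \eqref{eq:cube}, so $\deg F_i\le d$. Thus the limit $F$ is a polynomial on $V$, and it lies in a regular factor.

Apply (R2) with $\psi$ the identity map of $V_i$. We get an index $i$ and a map $\phi\in\Hom(V_i,V)$ with $F\circ\phi=F_i$. Hence $F_j\circ\phi_j=F_i$ for most $j$, where the maps $\phi_j:V_i\to V_j$ represent $\phi$. Choose such a $j$ with $j\ge\dim V_i$. Then $\phi_j$ factors through $\F^j$, so $F_i\in\cP$, a contradiction.
\end{proof}

\section{Property Testing}\label{sec:testing}

\subsection{Safe Colors}

Let $\Sigma$ be a finite set of colors, and let $f:V\to\Sigma$ be the limit of functions $f_i:V_i\to\Sigma$. For $c\in\Sigma$, fix a nonnegative $\cZ$-measurable version $\rho_c$ of $\E[1_{f=c}\mid\cZ]$, and put
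\[
S(x)=\{c\in\Sigma:\rho_c(x)>0\}.
\]
We have $f(x)\in S(x)$ almost everywhere, since $\E\,1_{f=c}1_{\rho_c=0}=\E\,\rho_c1_{\rho_c=0}=0$.

The functions $\rho_c$ are measurable with respect to countably many polynomials. By Theorem~\ref{thm:reg}, there are regular factors $\cB^1\subseteq\cB^2\subseteq\cdots$ whose union contains these polynomials. Define
\[
\kappa_j(c,b)=\Prob_{y\in V}\bigl[c\notin S(y)\bigm|\cB^j[y]=b\bigr],
\]
with $\kappa_j(c,b)=1$ if the pattern $b$ does not occur.

\begin{definition}[Safe colors]
A color $c$ is \emph{safe} at $x\in V$ if $\kappa_j(c,\cB^j[x])\to0$ as $j\to\infty$.
\end{definition}

By the martingale convergence theorem, $\kappa_j(c,\cB^j[x])$ tends to $1_{c\notin S(x)}$ for almost all $x$. Hence
\begin{equation}\label{eq:safe}
\text{for almost all $x$, the set of safe colors at $x$ equals $S(x)$ and contains $f(x)$.}
\end{equation}

The first lemma shows that safe colors can only form configurations of positive density. The map $\phi_0$ in it is arbitrary and may be degenerate.

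\begin{lemma}\label{lem:safe}
Let $u_1,\dots,u_m\in U$ be non-proportional, and let $\phi_0\in\Hom(U,V)$. If $c_t$ is safe at $\phi_0u_t$ for each $t$, then
\[
\Prob_{\phi\in\Hom(U,V)}\bigl[f(\phi u_t)=c_t\text{ for all }t\bigr]>0.
\]
\end{lemma}

\begin{proof}
Choose $j$ with $\sum_t\kappa_j(c_t,\cB^j[\phi_0u_t])<1$. Condition on the event $\cB^j[\phi]=\cB^j[\phi_0]$, which has positive probability. By Lemma~\ref{lem:equi}, the $t$-th term of the sum is the conditional probability that $c_t\notin S(\phi u_t)$. So with positive probability $c_t\in S(\phi u_t)$ for all $t$. Thus $\E_\phi\prod_t\rho_{c_t}(\phi u_t)>0$, and Lemma~\ref{lem:count} finishes the proof.
\end{proof}

The second lemma places $f_i$ inside $V$ so that nearly all of its colors are safe.

\begin{lemma}\label{lem:place}
For every $\eps>0$, the following holds for most $i$. Let $\psi\in\Hom(U,V_i)$ be injective on a set $X\subseteq U\setminus\{0\}$. Then there are a map $\phi_0\in\Hom(U,V)$ and colors $(c_u)_{u\in X}$ such that each $c_u$ is safe at $\phi_0u$, and $c_u=f_i(\psi u)$ for all but at most $\eps|V_i|$ elements $u\in X$.
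\end{lemma}

\begin{proof}
By \eqref{eq:safe} and dominated convergence, we can fix $j$ with $\E_x\kappa_j(f(x),\cB^j[x])<\eps$. Write $\kappa=\kappa_j$ and $\cB=\cB^j$. By (L1), most $i$ satisfy
\begin{equation}\label{eq:cost}
\sum_{x\in V_i}\kappa(f_i(x),\cB_i[x])<\eps|V_i|.
\end{equation}
Take any $i$ for which both \eqref{eq:cost} and (R2) hold.

By (R2), we may choose $\phi$ uniformly conditioned on $\cB[\phi]=\cB_i[\psi]$. By Lemma~\ref{lem:equi}, for each $u\in X$ the point $\phi u$ is uniform on the atom with pattern $\cB_i[\psi u]$. So by \eqref{eq:safe}, there is almost surely a safe color at every point $\phi u$ with $u\in X$. Moreover, $f_i(\psi u)$ is unsafe at $\phi u$ with probability exactly $\kappa(f_i(\psi u),\cB_i[\psi u])$.

Since $\psi$ is injective on $X$, inequality \eqref{eq:cost} shows that the expected number of $u\in X$ with $f_i(\psi u)$ unsafe at $\phi u$ is less than $\eps|V_i|$. Fix an outcome $\phi_0$ for which there are fewer than $\eps|V_i|$ such $u$ and every point $\phi_0u$ has a safe color. Let $c_u=f_i(\psi u)$ when this color is safe at $\phi_0u$, and let $c_u$ be any safe color otherwise.
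\end{proof}

\subsection{Proof of Testability}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
There are only countably many constraints, so we can enumerate $\cA$. Suppose that the first assertion fails for some $\eps$. Then for each $i$ there is a function $f_i:V_i\to[R]$ that is $\eps$-far from $\cA$-free, and in which each of the first $i$ members of $\cA$ has density less than $1/i$. By (L1), every member of $\cA$ has density zero in the limit $f$.

\paragraph{Cleanup.}
Take an index $i$ as in Lemma~\ref{lem:place}, and apply that lemma with
\[
U=\F\oplus V_i,\qquad\psi(s,x)=x,\qquad X=\{1\}\times V_i.
\]
Put $g(x)=c_{(1,x)}$. Then $g:V_i\to[R]$ differs from $f_i$ on at most $\eps|V_i|$ points, and $g(x)$ is safe at $\phi_0(1,x)$ for every $x\in V_i$.

\paragraph{Finding a constraint of positive density.}
Since $f_i$ is $\eps$-far from $\cA$-free, $g$ induces some $(A,\sigma)\in\cA$ at some tuple $x=(x_1,\dots,x_\ell)$. Equal forms in $A$ must then carry equal colors, so we may delete repetitions. The remaining forms $L_1,\dots,L_m\in\F^\ell$ are distinct and have first coordinate $1$, so they are non-proportional.

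Let $\beta:\F^\ell\to U$ be the linear map that sends the standard basis to $(1,x_1),(0,x_2),\dots,(0,x_\ell)$. Then $\beta L_t=(1,L_t(x))$. Hence $\sigma_t=g(L_t(x))$ is safe at $\phi_0\beta L_t$ for every $t$. Lemma~\ref{lem:safe}, applied to the map $\phi_0\beta$, shows that $(A,\sigma)$ has positive density in $f$. This contradiction proves the first assertion.

\paragraph{The tester.}
Choose a member of $\cA_\eps$ and a tuple $x$ uniformly at random, and reject if the input induces that constraint at $x$. This never rejects an $\cA$-free function. It rejects an $\eps$-far function with probability at least $\delta/|\cA_\eps|$. If $\cA$ is finite, we may take $\cA_\eps=\cA$ for every $\eps$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:local}]
Fix $n$ and one of the local conditions $(f(x_1),\dots,f(x_q))\ne\sigma$. Let $z_1=x_1$, and let $z_2,\dots,z_\ell$ be a basis for the span of the differences $x_t-x_1$. Then $x_t=L_t(z)$ for some affine forms $L_1,\dots,L_q$ in $\ell\le q$ variables.

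For each $y\in(\F^n)^\ell$, there is an affine map $\F^n\to\F^n$ that sends every $L_t(z)$ to $L_t(y)$. By affine invariance, no member of $\cP$ induces $((L_1,\dots,L_q),\sigma)$. Conversely, a function that does not induce this constraint obeys the local condition.

So on $\F^n$ the property is $\cA^{(n)}$-freeness, for some set $\cA^{(n)}$ of constraints of size $q$ in at most $q$ variables. There are only finitely many such sets. Use the tester of Theorem~\ref{thm:main} for $\cA^{(n)}$, and take the least of the finitely many lower bounds on the rejection probability.
\end{proof}

\subsection{Linear-invariant Properties}\label{sec:linear}

\begin{proof}[Proof of Theorem~\ref{thm:linear}]
Suppose that no $k$ works. Then there are $\eps$-far functions $f_i:V_i\to[R]$, with $\dim V_i\ge i$, that fail $\cP$ on less than a $1/i$ fraction of the $i$-dimensional subspaces. Let $f$ be their limit.

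Fix $U$. A random linear map $U\to V_i$ is injective with probability tending to $1$. For $i\ge\dim U$, a random injection can be drawn by choosing a random $i$-dimensional subspace and then a random injection into it. Therefore $f\circ\phi\in\cP$ for almost all $\phi\in\Hom(U,V)$.

Define $\bar f(x)=(f(sx))_{s\in\F}$, with values in $\Sigma=[R]^\F$, and define $\bar f_i$ in the same way. Apply Lemma~\ref{lem:place} to $\bar f$ with $\eps/p$ in place of $\eps$. Take $U=V_i$, let $\psi$ be the identity, and let $X$ consist of one nonzero vector from each line through the origin. The vectors in $X$ are non-proportional. So by Lemma~\ref{lem:safe}, with positive probability a random $\phi\in\Hom(V_i,V)$ satisfies $\bar f(\phi u)=c_u$ for all $u\in X$.

Choose such a $\phi$ for which $g=f\circ\phi$ is in $\cP$. Then $g$ agrees with $f_i$ on the line through $u$ whenever $c_u=\bar f_i(u)$. The other lines cover at most $\eps|V_i|$ points. This contradicts the choice of $f_i$.
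\end{proof}

\end{document}
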